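\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asA}{Assumption}
\renewcommand{\theasA}{A\arabic{asA}}
\newtheorem{asB}{Assumption}
\renewcommand{\theasB}{B\arabic{asB}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\tr}{^{\top}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pconv}{\xrightarrow{p}}
\newcommand{\dconv}{\xrightarrow{d}}
\allowdisplaybreaks

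\title{Smoothed GMM for quantile models at every bandwidth\\ and every degree of misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the first-order behavior of smoothed GMM in nonlinear quantile models with dependent data, for every vanishing bandwidth $h\ge0$ and every size $\rho$ of violation of the moment conditions.
When $\rho=0$, we prove asymptotic normality from primitive conditions, with no lower bound on the bandwidth.
The only restriction on dependence is the Doukhan--Massart--Rio condition for the central limit theorem, and a counterexample shows that it is sharp for bounded instruments.
The same condition gives a consistent long-run variance estimator.
For general $\rho$, under polynomial mixing, we find the exact rate and the limit law.
For bandwidths that control the bias, the usual normal limit holds if and only if $\rho^2=o(h+n^{-1/2})$.
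If the population moments have smoothness $s+1>2$, the minimax rate for the pseudo-true parameter is $n^{-1/2}+\rho n^{-s/(2s+1)}$.
Smoothed GMM attains it for all $\rho$ with one bandwidth sequence, whereas unsmoothed GMM attains it only when $\rho=O(n^{-1/4})$.
\end{abstract}

\section{Introduction}

The instrumental variables quantile regression (IVQR) model of Chernozhukov and Hansen (2005) carries quantile regression over to endogenous regressors.
Its sample moments are step functions of the parameter, which makes estimation hard.
Kaplan and Sun (2017) smooth the steps at a bandwidth $h$ in the linear iid model.
De Castro, Galvao, Kaplan, and Liu (2019), henceforth DGKL, extend the method to GMM estimation of nonlinear models with dependent data.
Their main result, Theorem 4.4, is that the smoothed estimator is $\sqrt n$-consistent and asymptotically normal with the usual GMM variance.

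That theorem leaves three questions open.
First, it assumes a uniform law of large numbers, a central limit theorem, and consistency of the sample Jacobian (their Assumptions 8, 10, and 11).
DGKL support the last assumption only for linear models with $nh^2\to\infty$, although they also recommend and use much smaller bandwidths.
Second, efficient estimation needs a consistent long-run variance estimator, which they leave to future work.
Third, all unconditional moments must hold exactly at some parameter value.
With more instruments than parameters, a misspecified model typically has no such value.

We answer all three questions.
Under correct specification, Theorem~\ref{thm:normal} proves the conclusion of DGKL from primitive conditions for all $0\le h=o(n^{-1/(2r)})$, where $r$ is the kernel order.
The model may be nonlinear and the bandwidth may depend on the data.
For bounded instruments we need only summable strong mixing coefficients, and Proposition~\ref{prop:sharp} shows that summability cannot be dropped.
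Theorem~\ref{thm:hac} proves consistency of kernel long-run variance estimators for every lag length $\ell\to\infty$ with $\ell=o(n)$.

Our main results concern misspecification.
Let $\rho$ be the norm of the population moments at the pseudo-true parameter.
It may be zero, fixed, or drift with $n$.
Theorem~\ref{thm:main} shows that the sampling error has exact order
\[
n^{-1/2}+\min\bigl\{\rho(nh)^{-1/2},\ (\rho^2/n)^{1/3}\bigr\},
\]
and gives the limit law in every regime.
Corollary~\ref{cor:iff} deduces a necessary and sufficient condition for the limit law of DGKL.
Theorem~\ref{thm:minimax} shows that smoothed GMM is minimax rate optimal for all $\rho$ at once.
Smoothing has been motivated by computation and by higher-order mean squared error; under misspecification it improves the rate of convergence itself.

The closest work is as follows.
Liu, de Castro, and Galvao (2026) extend DGKL to an unknown quantile index.
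They keep the three high-level assumptions and note that a consistent long-run variance estimator is still lacking.
Galvao, Hounyo, and Lin (2026) obtain feasible inference for smoothed GMM in linear panel models with bounded regressors and instruments and geometric mixing.
For quantile regression without instruments, long-run variance estimation is treated by Galvao and Yoon (2024) and Chen et al.\ (2026).
Under misspecification, Hall and Inoue (2003) show that GMM with smooth moments keeps the $\sqrt n$ rate, and Hong and Li (2023) show that unsmoothed GMM with moments like ours slows to $n^{1/3}$.
That is the case $h=0$, $\rho$ fixed, of the display above.
Kang, Lee, and Song (2025) study it by simulation.
We know of no earlier distribution theory or minimax bound for smoothed, over-identified quantile GMM under misspecification.

Several ideas are borrowed.
The dyadic argument behind Lemma~\ref{lem:linear} is that of Huber (1967), used for mixing data by Weiss (1991), and the step from there to normality follows Pakes and Pollard (1989).
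Cube-root limits go back to Kim and Pollard (1990), with dependent data treated by Seo and Otsu (2018).
For maximum score estimation, Horowitz (1992, 1993) shows that smoothing turns a cube-root rate into the optimal nonparametric rate, and Jun, Pinkse, and Wan (2015) find a transition between cube-root and normal limits for Laplace-type estimators.

Sections~\ref{sec:model} and~\ref{sec:est} define the model and the estimators.
Section~\ref{sec:correct} treats correct specification and Section~\ref{sec:mis} misspecification.
Section~\ref{sec:example} works through an example, and Section~\ref{sec:conclusion} concludes.
Proofs are in the appendix.

As for notation, $\norm{\cdot}$ is the Euclidean norm, $\norm{\cdot}_p$ the $L^p$ norm, and $x\wedge y=\min\{x,y\}$.
Positive constants $C$ and $c$ do not depend on $n$ and may change from line to line.
For a stationary sequence $\phi_i$, we write $\nu_n\phi=n^{-1/2}\sum_{i=1}^n(\phi_i-\E\phi_i)$.
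Suprema and estimators are taken to be measurable.

\section{Model and identification}\label{sec:model}

We observe $V_i=(Y_i,Z_i)$, $i=1,\dots,n$, where $Y_i$ is endogenous and $Z_i\in\R^{d_Z}$ contains all instruments.
The residual $\Lambda_i(\beta)=\Lambda(V_i,\beta)$ is known up to $\beta\in\B\subset\R^{d_\beta}$, with $d_\beta\le d_Z$.
Fix $\tau\in(0,1)$ and define
\begin{equation}
f_i(\beta,t)=Z_i\bigl[\Ind{\Lambda_i(\beta)\le t}-\tau\bigr],\qquad F(\beta,t)=\E f_i(\beta,t).
\end{equation}
The restriction $\PP(\Lambda_i(\beta_0)\le0\mid Z_i)=\tau$ implies $F(\beta_0,0)=0$.
We call the model \emph{correctly specified} whenever $F(\cdot,0)$ has a zero, whether or not the conditional restriction holds.
This is the case studied by DGKL.
In general, given a positive definite matrix $W$, the \emph{pseudo-true parameter} minimizes $F(\beta,0)\tr WF(\beta,0)$.
Like DGKL, we assume that the parameter is globally identified.

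Two examples will illustrate the assumptions.
The \emph{additive model}, which includes linear IVQR, is
\begin{equation}\label{eq:additive}
\Lambda_i(\beta)=Y_{1i}-q(R_i,\beta),
\end{equation}
where $R_i$ collects all components of $V_i$ other than the outcome $Y_{1i}$.
The \emph{quantile Euler equation} of DGKL is
\begin{equation}\label{eq:euler}
\Lambda_i(\beta)=\beta_1\exp(Y_{1i}-\beta_2Y_{2i})-1,
\end{equation}
where $Y_{1i}$ is the log gross return, $Y_{2i}$ is log consumption growth, and $\beta_1>0$.

\section{The smoothed MM and GMM estimators}\label{sec:est}

Let $K$ be bounded, symmetric, continuous almost everywhere, and supported on $[-1,1]$.
Assume $\int K=1$ and $\int v^jK(v)\,dv=0$ for $1\le j<r$, where $r\ge2$ is an integer.
For $h\ge0$, put $I_h(x)=\int K(v)\Ind{x\le hv}\,dv$ and
\begin{equation}\label{eq:g}
g_i(\beta,h)=Z_i\bigl[I_h(\Lambda_i(\beta))-\tau\bigr]=\int K(v)f_i(\beta,hv)\,dv .
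\end{equation}
For $h>0$ this is the moment function of DGKL, and for $h=0$ it is the unsmoothed one.
Let $\hat M(\beta,h)=n^{-1}\sum_ig_i(\beta,h)$ and $M(\beta,h)=\int K(v)F(\beta,hv)\,dv$.
With a symmetric weighting matrix $\hat W$, set
\[
\hat Q(\beta,h)=\tfrac12\hat M(\beta,h)\tr\hat W\hat M(\beta,h),\qquad Q(\beta,h)=\tfrac12M(\beta,h)\tr WM(\beta,h).
\]
A \emph{smoothed GMM estimator} is any $\hat\beta\in\B$ with
\begin{equation}\label{eq:est}
\hat Q(\hat\beta,h)\le\inf_{\beta\in\B}\hat Q(\beta,h)+o_p(n^{-1}).
\end{equation}
When $d_Z=d_\beta$, a root of $\hat M(\cdot,h)$ is a \emph{smoothed method of moments (MM) estimator}.
It satisfies \eqref{eq:est}, so it needs no separate treatment.

The \emph{two-step estimator} uses $\hat W=\hat\Sigma^{-1}$, where
\begin{equation}\label{eq:hac}
\hat\Sigma=\frac1n\sum_{i,j=1}^nw\Bigl(\frac{i-j}{\ell_n}\Bigr)g_i(\bar\beta,h)g_j(\bar\beta,h)\tr
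\end{equation}
and $\bar\beta$ is a preliminary estimator.
We require $w(x)=\int\cos(xy)\check w(y)\,dy$ for a symmetric probability density $\check w$, and $|w(x)|\le C(1+|x|)^{-2}$.
The Bartlett, Parzen, and quadratic spectral windows all qualify.

\section{Large sample properties under correct specification}\label{sec:correct}

\subsection{Assumptions}

Let $\alpha(k)$ be the strong mixing coefficients of $\{V_i\}$, with the convention $\alpha(0)=1$.
For a random vector $A$, let $A^\downarrow(u)=\inf\{x\ge0:\PP(\norm A>x)\le u\}$.
Given a variable $T_i=T(V_i)\ge1$, define
\[
S_i(\beta,t,\epsilon)=\Ind{|\Lambda_i(\beta)-t|\le\epsilon T_i},\qquad
\Gamma(\eta)=\sum_{k\ge0}\int_0^{\alpha(k)}\min\{Z^\downarrow(u),\eta/u\}^2\,du .
\]

\begin{asA}\label{a:mix}
$\{V_i\}$ is strictly stationary and strongly mixing, and $\sum_{k\ge0}\int_0^{\alpha(k)}Z^\downarrow(u)^2\,du<\infty$.
\end{asA}

\begin{asA}\label{a:id}
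$\B$ is compact, $\Lambda_i(\cdot)$ is continuous, and $\PP(\Lambda_i(\beta)=0)=0$ for each $\beta\in\B$.
The only zero of $F(\cdot,0)$ is $\beta_0$, an interior point of $\B$.
\end{asA}

\begin{asA}\label{a:local}
There are a ball $\mathcal N$ centered at $\theta_0=(\beta_0,0)$ and a variable $T_i\ge1$ such that, for all $(\beta,t),(\beta',t')\in\mathcal N$ and $\epsilon>0$,
\[
|\Lambda_i(\beta)-\Lambda_i(\beta')|\le T_i\norm{\beta-\beta'},\qquad \E\bigl[\norm{Z_i}S_i(\beta,t,\epsilon)\bigr]\le C\epsilon .
\]
The derivative $\partial F/\partial\beta\tr$ exists on $\mathcal N$ and is continuous at $\theta_0$, where its value $G$ has rank $d_\beta$.
\end{asA}

\begin{asA}\label{a:h}
The possibly random bandwidth $\hat h\ge0$ satisfies $\hat h\pconv0$ and $\sqrt nM(\beta_0,\hat h)=O_p(1)$.
In addition, either (i) $\log(\hat h+n^{-1/2})-\log(h_n+n^{-1/2})=O_p(1)$ for some deterministic $0\le h_n\to0$, or (ii) $\int_0^1\Gamma(\eta)\,d\eta/\eta<\infty$.
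\end{asA}

\begin{asA}\label{a:W}
$\hat W\pconv W$, a positive definite matrix.
\end{asA}

Assumption~\ref{a:mix} is the condition of Doukhan, Massart, and Rio (1994) for the central limit theorem, applied to $Z_i$.
It reduces to $\E\norm{Z_i}^2<\infty$ for iid data and to $\sum_k\alpha(k)<\infty$ for bounded instruments.

In the additive model, let $q$ be continuously differentiable in $\beta$, and let $T_i$ be one plus the supremum of $\norm{\nabla_\beta q(R_i,\beta)}$ near $\beta_0$.
Apart from the rank condition, Assumption~\ref{a:local} then holds if $\E[\norm{Z_i}T_i]<\infty$ and $Y_{1i}$ has a uniformly bounded, continuous density given $R_i$.
The same density condition suffices for \eqref{eq:euler} with bounded data.
By contrast, Assumption 9 of DGKL asks for a density of the residual given its gradient.
None exists in \eqref{eq:euler}, since $\partial\Lambda_i/\partial\beta_1=(\Lambda_i+1)/\beta_1$.

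If $F(\beta_0,\cdot)$ has $r$ continuous derivatives near zero, then
\begin{equation}\label{eq:bias0}
M(\beta_0,h)=\frac{h^r}{r!}\,\partial_t^rF(\beta_0,0)\int v^rK(v)\,dv+o(h^r),
\end{equation}
so the first sentence of Assumption~\ref{a:h} holds for all $\hat h=O_p(n^{-1/(2r)})$.
Case (i) covers every deterministic sequence, every $\hat h=O_p(n^{-1/2})$, and plug-in rules of a deterministic order.
Case (ii) allows an arbitrary selection rule.
It holds if $\E\norm{Z_i}^p<\infty$ and $\alpha(k)=O(k^{-a})$ with $p>2$ and $a>p/(p-2)$, because then $\Gamma(\eta)=O(\eta^c)$.

\subsection{Consistency}

\begin{theorem}\label{thm:cons}
Under Assumptions~\ref{a:mix}, \ref{a:id}, and \ref{a:W}, $\hat\beta\pconv\beta_0$ for any bandwidth $\hat h\pconv0$.
\end{theorem}

\subsection{Asymptotic normality}

Consistency of the sample Jacobian cannot hold for all bandwidths.
If $nh\to0$ and the residual has a bounded density, the sample Jacobian at $\beta_0$ is zero with probability tending to one.
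We instead linearize the unsmoothed moments at each threshold $t$ and average over $t$ using \eqref{eq:g}.
Write $\xi_n=\nu_nf(\theta_0)$ and $\Sigma=\sum_{k\in\mathbb Z}\Cov(f_0(\theta_0),f_k(\theta_0))$.

\begin{lemma}\label{lem:linear}
Under Assumptions~\ref{a:mix}--\ref{a:h}, for every $\epsilon_n\downarrow0$,
\[
\sup_{\norm{\beta-\beta_0}\le\epsilon_n}
\frac{\norm{\sqrt n\hat M(\beta,\hat h)-\xi_n-\sqrt nM(\beta_0,\hat h)-\sqrt nG(\beta-\beta_0)}}{1+\sqrt n\norm{\beta-\beta_0}}\pconv0 .
\]
\end{lemma}

\begin{theorem}\label{thm:normal}
Under Assumptions~\ref{a:mix}--\ref{a:W},
\[
\sqrt n(\hat\beta-\beta_0)=-(G\tr WG)^{-1}G\tr W\bigl[\xi_n+\sqrt nM(\beta_0,\hat h)\bigr]+o_p(1).
\]
If $\sqrt nM(\beta_0,\hat h)\pconv0$, then $\sqrt n(\hat\beta-\beta_0)\dconv\N(0,\mathcal V)$, where
\begin{equation}\label{eq:V}
\mathcal V=(G\tr WG)^{-1}G\tr W\Sigma WG(G\tr WG)^{-1}.
\end{equation}
If $d_Z=d_\beta$ and $\hat h>0$, the MM estimator exists with probability tending to one.
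\end{theorem}

Under \eqref{eq:bias0}, the centered normal limit thus holds for all $h=o(n^{-1/(2r)})$.
It fails at $h\asymp n^{-1/(2r)}$ unless $G\tr W$ annihilates the leading term of \eqref{eq:bias0}.
The next result shows that the mixing condition is also sharp.
It is in the spirit of the counterexamples of Doukhan, Massart, and Rio (1994) for sample means.

\begin{proposition}\label{prop:sharp}
Let $L$ be a positive integer random variable with $\PP(L=1)>0$, $\E L<\infty$, and $\sum_k\E(L-k)_+=\infty$.
There is a stationary sequence $Y_i$ with $\N(0,1)$ marginals and $\alpha(k)\le2\E(L-k)_+$ that has the following property.
Take $\Lambda_i(\beta)=Y_i-\beta$, $Z_i=1$, $\tau=1/2$, $\B=[-1,1]$, and $K\ge0$, so that $\beta_0=0$.
Then for every $0<h_n\to0$, the MM estimator is not $O_p(n^{-1/2})$.
\end{proposition}

For example, $\PP(L>k)\asymp1/(k^2\log k)$ gives $\alpha(k)=O(1/(k\log k))$.

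\subsection{Long-run variance estimation}

\begin{theorem}\label{thm:hac}
Let Assumptions~\ref{a:mix}--\ref{a:local} hold, and let the bandwidth in \eqref{eq:hac} satisfy Assumption~\ref{a:h} with case (i).
If $\bar\beta-\beta_0=O_p(n^{-1/2})$, $\ell_n\to\infty$, and $\ell_n/n\to0$, then $\hat\Sigma\pconv\Sigma$.
\end{theorem}

When $\Sigma$ is nonsingular, Theorem~\ref{thm:normal} therefore applies to the two-step estimator, with the efficient variance $\mathcal V=(G\tr\Sigma^{-1}G)^{-1}$.

\section{Large sample properties under misspecification}\label{sec:mis}

To cover all degrees of misspecification, we let the law $\PP_n$ of the data and the population weighting matrix $W_n$ vary with $n$.
We write $F_n$, $M_n$, and $Q_n$ for the population objects, and expectations are under $\PP_n$.
With $\beta_n$ the pseudo-true parameter, let
\[
\mu_n=F_n(\beta_n,0),\qquad\rho_n=\norm{\mu_n},
\]
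and write $\mu_n=\rho_ne_n$ with $\norm{e_n}=1$.
The bandwidth is any deterministic sequence $0\le h_n\to0$.

\subsection{Assumptions}

\begin{asB}\label{b:mix}
Under $\PP_n$, $\{V_i\}$ is strictly stationary with absolute regularity coefficients at most $Ck^{-a}$.
There is $T_i=T(V_i)\ge\max\{1,\norm{Z_i}\}$ with $\E T_i^m\le C$.
The exponents $a,m>0$ satisfy $1/(a+1)+2/m<1/4$.
\end{asB}

\begin{asB}\label{b:slab}
$\B$ is compact and convex.
The gradient $D_i(\beta)$ of $\Lambda_i(\beta)$ has norm at most $T_i$ and is Lipschitz with constant $T_i$.
For all $\beta\in\B$, $\epsilon>0$, and $k\ge1$,
\[
\E\bigl[T_0^mS_0(\beta,0,\epsilon)\bigr]\le C\epsilon,\qquad
\E\bigl[T_0^2T_k^2S_0(\beta,0,\epsilon)S_k(\beta,0,\epsilon)\bigr]\le C\epsilon^2 .
\]
\end{asB}

\begin{asB}\label{b:id}
$W_n\to W$, a positive definite matrix, and $\beta_n\to\beta_0$, an interior point of $\B$.
For all $\beta\in\B$, $Q_n(\beta,0)-Q_n(\beta_n,0)\ge c\norm{\beta-\beta_n}^2$.
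\end{asB}

\begin{asB}\label{b:smooth}
For some $s>1$, the $F_n$ are bounded in the H\"older space $C^{s+1}$ on a fixed ball around $(\beta_0,0)$.
That is, their derivatives up to order $\lceil s\rceil$ are uniformly bounded, and those of order $\lceil s\rceil$ are uniformly H\"older with exponent $s+1-\lceil s\rceil$.
\end{asB}

\begin{asB}\label{b:W}
$\hat W-W_n=o_p(1)$ and $(\rho_n+h_n^{r\wedge(s+1)})\norm{\hat W-W_n}=o_p(\delta_n)$, where $\delta_n$ is the positive solution of
\begin{equation}\label{eq:delta}
\sqrt n\,\delta_n=1+\frac{\rho_n}{\sqrt{h_n+\delta_n}} .
\end{equation}
\end{asB}

\begin{asB}\label{b:Pi}
There is a finite measure $\Pi$ on $\R^{d_Z}\times\R^{d_\beta}$, with $\int zz\tr\norm x^2\,\Pi(dz,dx)$ positive definite, such that
\[
\epsilon_n^{-1}\E\varphi\bigl(\Lambda_i(b_n)/\epsilon_n,Z_i,D_i(b_n)\bigr)\to\iint\varphi(y,z,x)\,dy\,\Pi(dz,dx)
\]
for all $b_n\to\beta_0$, all positive $\epsilon_n\to0$, and all continuous $\varphi$ with compact support.
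\end{asB}

The second bound in Assumption~\ref{b:slab} is the usual joint density condition for kernel estimators with time series (Robinson, 1983).
For iid data it follows from the first.
In the additive model with constant $T_i$, both bounds hold if $Y_{1i}$ has a bounded density given $R_i$ and the past, so lagged outcomes may be regressors.
For a fixed law, the inequality in Assumption~\ref{b:id} says that the minimizer is unique and has a nonsingular Hessian.
In a linear model with bounded regressors and instruments, Assumption~\ref{b:smooth} holds if the conditional density of the outcome is bounded in $C^s$.

Since $\rho_n\le\E\norm{Z_i}\le C$, equation \eqref{eq:delta} gives
\begin{equation}\label{eq:rate}
\delta_n\asymp n^{-1/2}+\min\bigl\{\rho_n(nh_n)^{-1/2},(\rho_n^2/n)^{1/3}\bigr\}=O(n^{-1/3}),
\end{equation}
where the first entry of the minimum is $\infty$ if $h_n=0$.
Assumption~\ref{b:W} holds whenever $\hat W-W_n=O_p(n^{-1/2})$.
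This covers fixed weights and $(n^{-1}\sum_iZ_iZ_i\tr)^{-1}$.

In Assumption~\ref{b:Pi}, $\Pi$ is the law of $(Z_i,D_i)$ given a zero residual, multiplied by the density of the residual at zero.
For a fixed additive model whose conditional density $p(\cdot\mid R_i)$ is bounded and continuous, dominated convergence gives $\Pi(A)=\E[p(q(R_i,\beta_0)\mid R_i)\Ind{(Z_i,D_i(\beta_0))\in A}]$.

\subsection{Rate of convergence and limit law}

We first locate the value that the smoothed estimator targets.

\begin{lemma}\label{lem:bias}
Under Assumptions~\ref{b:mix}--\ref{b:smooth}, for large $n$ the function $Q_n(\cdot,h_n)$ has a unique minimizer $\beta_n^*$, and
\[
\beta_n^*-\beta_n=O\bigl(h_n^{r\wedge(s+1)}+\rho_nh_n^{r\wedge s}\bigr).
\]
\end{lemma}

Let $G_n$ be the Jacobian of $F_n(\cdot,0)$ at $\beta_n$, let $H_n$ be the Hessian of $Q_n(\cdot,0)$ at $\beta_n$, and let $\Sigma_n=\Var(\nu_nf(\beta_n,0))$.
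Suppose that
\begin{equation}\label{eq:limits}
(G_n,H_n,\Sigma_n,e_n)\to(G,H,\Sigma,e),\quad
\lambda_n=\frac1{\sqrt n\,\delta_n}\to\lambda,\quad
\kappa_n=\frac{h_n}{h_n+\delta_n}\to\kappa .
\end{equation}
All these sequences are bounded, so every subsequence has a further one along which \eqref{eq:limits} holds.
Here $\lambda,\kappa\in[0,1]$, and $H$ is positive definite by Assumption~\ref{b:id}.
Define
\[
J_\kappa(y,t)=\frac{I_\kappa(y+(1-\kappa)t)-I_\kappa(y)}{1-\kappa}\quad(\kappa<1),\qquad J_1(y,t)=-tK(y).
\]
Let $\X$ be a centered Gaussian process on $\R^{d_\beta}$ with continuous paths, $\X(0)=0$, and
\begin{equation}\label{eq:cov}
\E[\X(u)-\X(u')]^2=\iint(e\tr Wz)^2J_\kappa\bigl(y,x\tr(u-u')\bigr)^2\,dy\,\Pi(dz,dx).
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{b:mix}--\ref{b:W}, $\hat\beta-\beta_n^*=O_p(\delta_n)$.
If Assumption~\ref{b:Pi} and \eqref{eq:limits} also hold, then
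\[
\delta_n^{-1}(\hat\beta-\beta_n^*)\dconv-\lambda H^{-1}G\tr W\xi+\zeta,\qquad
\zeta=\argmin_u\bigl\{\tfrac12u\tr Hu+(1-\lambda)\X(u)\bigr\},
\]
where $\xi\sim\N(0,\Sigma)$ is independent of $\X$.
The minimizer $\zeta$ is almost surely unique and has a symmetric law.
It is zero if $\lambda=1$, and it is not almost surely constant if $\lambda<1$.
\end{theorem}

Misspecification thus adds an independent error to the usual Gaussian one.
If $nh_n^3\to\infty$, then $\kappa=1$ whatever $\rho_n$ is, and $\X$ is linear.
The approximating law of $\hat\beta-\beta_n^*$ is then normal with variance
\begin{equation}\label{eq:sandwich}
\frac1nH^{-1}\Bigl[G\tr W\Sigma WG+\frac{\rho_n^2}{h_n}\Omega\Bigr]H^{-1},\qquad
\Omega=\int K^2\cdot\int(e\tr Wz)^2xx\tr\,\Pi(dz,dx).
\end{equation}
Serial dependence enters $\Sigma$ but not $\Omega$.
Table~\ref{tab:regimes} lists the three pure regimes.
The theorem also covers the boundaries between them.

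\begin{table}[ht]
\centering
\caption{Behavior of $\hat\beta-\beta_n^*$.}\label{tab:regimes}
\begin{tabular}{lll}
\toprule
Misspecification & Order & Limit law\\
\midrule
$\rho_n^2\ll h_n+n^{-1/2}$ & $n^{-1/2}$ & $\N(0,\mathcal V)$\\
$h_n\ll\rho_n^2\ll nh_n^3$ & $\rho_n(nh_n)^{-1/2}$ & $\N(0,H^{-1}\Omega H^{-1})$\\
$\rho_n^2\gg nh_n^3+n^{-1/2}$ & $(\rho_n^2/n)^{1/3}$ & $\zeta$ with $\lambda=\kappa=0$\\
\bottomrule
\end{tabular}
\end{table}

We can now say exactly when the limit law of DGKL holds.
For $s\ge r$, the bandwidth condition below is their $h_n=o(n^{-1/(2r)})$.

\begin{corollary}\label{cor:iff}
Let Assumptions~\ref{b:mix}--\ref{b:Pi} hold, with $\Sigma_n\to\Sigma$ and $G_n\to G$ of rank $d_\beta$.
Suppose $nh_n^{2r}\to0$ and $nh_n^{2s+1}=O(1)$.
Then
\[
\sqrt n(\hat\beta-\beta_n)\dconv\N(0,\mathcal V)\quad\text{if and only if}\quad\rho_n^2=o(h_n+n^{-1/2}).
\]
\end{corollary}

Because \eqref{eq:sandwich} describes a normal limit for every $\rho_n$, the method of Ibragimov and M\"uller (2010) gives inference that needs no knowledge of $\rho_n$.
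Fix $N\ge2$ and take $N$ stretches of the sample, of common length $\sim n/N$, separated by gaps that tend to infinity.
Estimate a given coordinate of $\beta_n$ from each stretch separately.

\begin{corollary}\label{cor:t}
Let Assumptions~\ref{b:mix}--\ref{b:Pi} hold for each stretch, with $\Sigma$ and $\Omega$ nonsingular along every subsequence satisfying \eqref{eq:limits}.
Suppose $nh_n^3\to\infty$ and $nh_n^{2r}+nh_n^{2s+1}\to0$.
Then, for every sequence $\rho_n$, the one-sample $t$ statistic of the $N$ estimates, centered at that coordinate of $\beta_n$, converges in law to Student's $t_{N-1}$.
\end{corollary}

\subsection{Optimality}

The extra error in Theorem~\ref{thm:main} arises because the first-order condition $G_n\tr W_n\mu_n=0$ involves a density when $\mu_n\ne0$.
No estimator can avoid this difficulty.
Let
\[
\delta_n^{\rm opt}=n^{-1/2}+\rho_nn^{-s/(2s+1)} .
\]

\begin{theorem}\label{thm:minimax}
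Let Assumptions~\ref{b:mix}--\ref{b:smooth} hold.

(i) If $r\ge s+1/2$, $h_n\asymp n^{-1/(2s+1)}$, and Assumption~\ref{b:W} holds, then $\hat\beta-\beta_n=O_p(\delta_n^{\rm opt})$.

(ii) Suppose the data are iid, the model is \eqref{eq:additive}, $T_i$ is constant, and the derivatives of $q(R_i,\cdot)$ of orders $1,\dots,\lceil s\rceil+1$ are uniformly bounded.
Suppose that the density of $\Lambda_i(\beta_n)$ given $R_i$ is at least $c_0>0$ on $[-c_0,c_0]$, and that the eigenvalues of $\E[Z_iZ_i\tr\norm{D_i(\beta_n)}^2]$ are at least $c_0$.
Then there are iid laws $\tilde\PP_n$ satisfying Assumptions~\ref{b:mix}--\ref{b:smooth} with the same $W_n$ and $s$, with pseudo-true parameters $\tilde\beta_n$ and with $\tilde\rho_n=O(\rho_n+n^{-1/2})$, such that for large $n$
\[
\inf_{\check\beta}\max\Bigl\{\PP_n\bigl(\norm{\check\beta-\beta_n}\ge c\,\delta_n^{\rm opt}\bigr),\ \tilde\PP_n\bigl(\norm{\check\beta-\tilde\beta_n}\ge c\,\delta_n^{\rm opt}\bigr)\Bigr\}\ge\frac14 .
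\]
The infimum is over all estimators.
By reducing $c$, the $C^{s+1}$ norm of $\tilde F_n-F_n$ can be made arbitrarily small.
\end{theorem}

Part (i) holds along arbitrary sequences of laws, and part (ii) holds near every sequence of the stated form.
Hence $\delta_n^{\rm opt}$ is the local minimax rate.
For $s=r-1$, the bandwidth in (i) has order $n^{-1/(2r-1)}$, the order that Kaplan and Sun (2017) derive from higher-order mean squared error under correct specification.
With a fourth-order kernel, this bandwidth keeps the usual limit valid for $\rho_n=o(n^{-1/14})$, compared with $\rho_n=o(n^{-1/4})$ without smoothing.
For $s=3$ and $\rho_n\gg n^{-1/14}$, no estimator is locally uniformly $\sqrt n$-consistent.

\section{Example: a common median}\label{sec:example}

Let the data be iid, with $Z_i$ equal to $(1,0)\tr$ or $(0,1)\tr$ with equal probability.
Let $Y_i$ be $\N(\vartheta,1)$ in the first group and $\N(-\vartheta,1)$ in the second.
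We fit a common median, so $\Lambda_i(\beta)=Y_i-\beta$ and $\tau=1/2$, with identity weights and $\B=[-1,1]$.
Assumption~\ref{b:id} holds at $\vartheta=0$, and hence for all small $|\vartheta|$ by Lemma~\ref{lem:perturb}.
The other assumptions of Section~\ref{sec:mis} are immediate.

By symmetry, $\beta_n=\beta_n^*=0$.
With $p=\Phi(\vartheta)-1/2$, we have $\rho=|p|/\sqrt2$ and $H=\Phi'(\vartheta)[\Phi'(\vartheta)-p\vartheta]/2$.
The measure $\Pi$ has $x=-1$ and puts mass $\Phi'(\vartheta)/2$ on each value of $z$.
For small fixed $\vartheta\ne0$ and $nh_n^3\to\infty$, Theorem~\ref{thm:main} gives
\[
\sqrt{nh_n}\,\hat\beta\dconv\N\Bigl(0,\ \frac{p^2\int K^2}{\Phi'(\vartheta)[\Phi'(\vartheta)-p\vartheta]^2}\Bigr).
\]
For $\vartheta=n^{-1/5}$, the unsmoothed estimator has exact order $n^{-7/15}$, while $h_n=n^{-1/7}$ gives $\sqrt n\hat\beta\dconv\N(0,\pi/2)$, as if the model were correct.

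\section{Conclusion}\label{sec:conclusion}

When the moment conditions hold, all sufficiently small bandwidths give the same first-order behavior, under the mixing condition used for a sample mean.
When they fail, the bandwidth determines the rate of convergence, and one bandwidth sequence is rate optimal for every degree of failure.
In over-identified models, this is a reason to avoid the smallest numerically feasible bandwidth.

Some questions remain.
We do not claim that the moment and mixing conditions of Section~\ref{sec:mis} are minimal.
Under fixed misspecification, two-step weighting matrices may violate Assumption~\ref{b:W} and contribute to the limit.
All results are for a fixed $\tau$, and Theorem~\ref{thm:minimax} takes $s$ as known.

\appendix
\section{Proofs}

\subsection{Results used}

We use the following known facts.
\begin{itemize}
\item[(F1)] If the $\sigma$-fields of real variables $A$ and $B$ have strong mixing coefficient at most $\alpha$, then $|\Cov(A,B)|\le4\int_0^\alpha A^\downarrow(u)B^\downarrow(u)\,du$ (Rio, 1993).
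By H\"older's inequality, this is at most $4\alpha^{1-1/p-1/p'}\norm A_p\norm B_{p'}$ when $1/p+1/p'<1$.
Strong mixing coefficients are bounded by absolute regularity coefficients.
\item[(F2)] If $\phi_i$ is strictly stationary and $\sum_{k\ge0}\int_0^{\alpha(k)}\phi^\downarrow(u)^2\,du<\infty$, then $\nu_n\phi\dconv\N(0,\sigma^2)$ and $\Var(\nu_n\phi)\to\sigma^2=\sum_{k\in\mathbb Z}\Cov(\phi_0,\phi_k)$ (Doukhan, Massart, and Rio, 1994).
\item[(F3)] Consider blocks of a sequence that are at least $k$ periods apart.
On a larger probability space there are independent copies of the blocks, each differing from its original with probability at most the $k$th absolute regularity coefficient (Berbee, 1979).
\item[(F4)] Consider $N$ sums, each of independent centered terms bounded by $b$, and each with variance at most $\sigma^2$.
The expected maximum of their absolute values is at most $C(\sigma+b)\log(2N)$ (van der Vaart and Wellner, 1996, Lemmas 2.2.9 and 2.2.10).
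\item[(F5)] Suppose random functions on $\R^d$ converge in law, uniformly on compact sets, to a continuous process with an almost surely unique minimizer.
Then any tight sequence that minimizes them up to $o_p(1)$ converges in law to that minimizer (van der Vaart and Wellner, 1996, Theorem 3.2.2).
\item[(F6)] A continuous Gaussian process on $\R^d$ whose increments between distinct points have positive variance almost surely has at most one minimizer (Kim and Pollard, 1990, Lemma 2.6).
\end{itemize}
We also use the elementary bound
\begin{equation}\label{eq:bracket}
\norm{\nu_n\phi}\le|\nu_nU|+2\sqrt n\E U_i\qquad\text{whenever }\norm{\phi_i}\le U_i .
\end{equation}

\subsection{Proofs for Section~\ref{sec:correct}}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Fix $\beta\in\B$ and $\eta>0$, and let
\[
U_i=\norm{Z_i}\,\mathbf 1\Bigl\{|\Lambda_i(\beta)|\le\eta+\sup_{\norm{\beta'-\beta}\le\eta}|\Lambda_i(\beta')-\Lambda_i(\beta)|\Bigr\}.
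\]
If $\norm{\beta'-\beta}\le\eta$ and $0\le h\le\eta$, then $\norm{g_i(\beta',h)-f_i(\beta,0)}\le CU_i$.
By Assumption~\ref{a:id} and dominated convergence, $\E U_i\to0$ as $\eta\to0$.
In particular, $F(\cdot,0)$ is continuous.
Given $\epsilon>0$, cover $\B$ by finitely many such balls with $\E U_i\le\epsilon$, and apply the ergodic theorem to each $U_i$ and $f_i(\beta,0)$.
As $\epsilon$ is arbitrary, $\sup_\beta\norm{\hat M(\beta,\hat h)-F(\beta,0)}\pconv0$.
Then \eqref{eq:est} gives $Q(\hat\beta,0)\pconv0$.
The continuous function $Q(\cdot,0)$ vanishes on the compact set $\B$ only at $\beta_0$.
\end{proof}

The function $\Gamma$ is nondecreasing and bounded, and $\Gamma(x\eta)\le x^2\Gamma(\eta)$ for $x\ge1$.
By dominated convergence, $\Gamma(\eta)\to0$ as $\eta\to0$.
If $\phi_i=\phi(V_i)$ satisfies $|\phi_i|\le C\norm{Z_i}$ and $\E|\phi_i|\le C\eta$, then $\phi^\downarrow(u)\le C\min\{Z^\downarrow(u),\eta/u\}$.
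So (F1) gives
\begin{equation}\label{eq:varA}
\E(\nu_n\phi)^2\le\sum_{k\in\mathbb Z}|\Cov(\phi_0,\phi_k)|\le C\Gamma(\eta).
\end{equation}
Write $\theta=(\beta,t)$.
For $\theta,\theta'\in\mathcal N$ with $\norm{\theta-\theta'}\le\eta$, Assumption~\ref{a:local} gives
\begin{equation}\label{eq:envA}
\norm{f_i(\theta)-f_i(\theta')}\le U_i(\theta',\eta):=\norm{Z_i}S_i(\theta',2\eta),\qquad\E U_i(\theta',\eta)\le C\eta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
\emph{Step 1: one threshold.}
Let $t_j=2^jn^{-1/2}$ for $j\ge0$.
For $(\beta_0,t)\in\mathcal N$, define
\[
\mathcal R(t)=\sup_{\theta\in\mathcal N}\frac{\norm{\nu_nf(\theta)-\xi_n}}{1+\sqrt n\norm{\theta-(\beta_0,t)}} .
\]
Fix $\epsilon\in(0,1)$.
The set $\mathcal N_j=\{\theta\in\mathcal N:\norm{\theta-(\beta_0,t)}\le t_j\}$ has an $\epsilon t_j$-net of size at most $C_\epsilon$, uniformly in $j$, $n$, and $t$.
By \eqref{eq:bracket} and \eqref{eq:envA},
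\[
\sup_{\theta\in\mathcal N_j}\norm{\nu_nf(\theta)-\xi_n}\le C\epsilon2^j+A_j,\qquad
A_j=\max_{\theta'}\bigl\{\norm{\nu_nf(\theta')-\xi_n}+|\nu_nU(\theta',\epsilon t_j)|\bigr\},
\]
where $\theta'$ runs over the net.
Since $\norm{\theta'-\theta_0}\le t_j+|t|$, \eqref{eq:varA} and \eqref{eq:envA} give $\E A_j^2\le C_\epsilon\Gamma(t_j+|t|)$.
If $j$ is the least index with $\theta\in\mathcal N_j$, the denominator in $\mathcal R(t)$ is at least $2^{j-1}$.
Hence $\mathcal R(t)\le C\epsilon+\sup_j2^{1-j}A_j$.
After rescaling $\epsilon$, we obtain for every $\epsilon>0$
\begin{equation}\label{eq:R}
\E(\mathcal R(t)-\epsilon)_+^2\le C_\epsilon\sum_{j\ge0}4^{-j}\Gamma(t_j+|t|).
\end{equation}

\emph{Step 2: averaging over thresholds.}
Let $\bar{\mathcal R}_l$ be the average of $\mathcal R(t)$ over $[-t_l,t_l]$, and let $\hat l$ be the least $l\ge0$ with $\hat h\le t_l$.
With probability tending to one, for all $\norm{\beta-\beta_0}\le\epsilon_n$,
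\begin{equation}\label{eq:avg}
\int|K(v)|\,\norm{\nu_nf(\beta,\hat hv)-\xi_n}\,dv\le C\bar{\mathcal R}_{\hat l}\bigl(1+\sqrt n\norm{\beta-\beta_0}\bigr).
\end{equation}
For $\hat l\ge1$, this follows by bounding the integrand through $\mathcal R(\hat hv)$ and using $\hat h>t_{\hat l}/2$.
For $\hat l=0$, the norm is at most $\mathcal R(t)(3+\sqrt n\norm{\beta-\beta_0})$ for every $|t|\le t_0$, and we average over $t$.

By Jensen's inequality, \eqref{eq:R} holds for $\bar{\mathcal R}_l$ with $t_l$ in place of $|t|$.
By dominated convergence, $\bar{\mathcal R}_{l_n}\pconv0$ for any deterministic $l_n$ with $t_{l_n}\to0$.
In case (i) of Assumption~\ref{a:h}, $\hat l-l_n=O_p(1)$ for one such sequence, so $\bar{\mathcal R}_{\hat l}\pconv0$.
In case (ii), choose $\eta_n\to0$ with $\PP(t_{\hat l}\le\eta_n)\to1$.
Separating the terms with $l\le j$ from those with $l>j$ gives
\[
\sum_{l:\,t_l\le\eta_n}\E(\bar{\mathcal R}_l-\epsilon)_+^2\le C_\epsilon\sum_{j\ge0}4^{-j}(j+1)\Gamma(t_j)+C_\epsilon\int_0^{2\eta_n}\Gamma(\eta)\frac{d\eta}\eta\to0,
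\]
so again $\bar{\mathcal R}_{\hat l}\pconv0$.

\emph{Step 3: the mean.}
By \eqref{eq:g}, $\sqrt n\hat M(\beta,\hat h)=\int K(v)\nu_nf(\beta,\hat hv)\,dv+\sqrt nM(\beta,\hat h)$.
Continuity of $\partial F/\partial\beta\tr$ at $\theta_0$ gives $M(\beta,\hat h)-M(\beta_0,\hat h)=(G+o_p(1))(\beta-\beta_0)$, uniformly over $\norm{\beta-\beta_0}\le\epsilon_n$.
Together with \eqref{eq:avg}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By (F2) and the Cram\'er--Wold device, $\xi_n\dconv\N(0,\Sigma)$.
Let $\bar\xi=\xi_n+\sqrt nM(\beta_0,\hat h)=O_p(1)$ and $\hat u=\sqrt n(\hat\beta-\beta_0)$.
Lemma~\ref{lem:linear} gives $\sqrt n\hat M(\beta_0,\hat h)=O_p(1)$, so $\sqrt n\hat M(\hat\beta,\hat h)=O_p(1)$ by \eqref{eq:est}.
Consistency and the lemma then give $\norm{G\hat u}\le O_p(1)+o_p(\norm{\hat u})$.
Since $G$ has full column rank, $\hat u=O_p(1)$.

Let $\bar u=-(G\tr WG)^{-1}G\tr W\bar\xi$.
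Comparing $\hat\beta$ with $\beta_0+\bar u/\sqrt n$ in \eqref{eq:est} and using the lemma at both points,
\[
(\hat u-\bar u)\tr G\tr WG(\hat u-\bar u)=(\bar\xi+G\hat u)\tr W(\bar\xi+G\hat u)-(\bar\xi+G\bar u)\tr W(\bar\xi+G\bar u)\le o_p(1).
\]
Thus $\hat u=\bar u+o_p(1)$, which gives the first two claims.

For the last claim, the map $u\mapsto u-G^{-1}\sqrt n\hat M(\beta_0+u/\sqrt n,\hat h)$ is continuous and equals $-G^{-1}\bar\xi+o_p(1)$ uniformly on any fixed ball.
It maps a large ball into itself with limiting probability arbitrarily close to one.
Brouwer's theorem then gives a fixed point, which is a root.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $j\in\mathbb Z$, let $L_j$ be copies of $L$ and let $\varepsilon_j\sim\N(0,1)$, all independent.
Let $\iota(i)=\min\{j\le i:j+L_j>i\}$, which is finite by the Borel--Cantelli lemma, and put $Y_i=\varepsilon_{\iota(i)}$.
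This sequence is stationary with $\N(0,1)$ marginals.
The past $(Y_i)_{i\le0}$ depends only on indices $j\le0$.
The future $(Y_i)_{i\ge k}$ agrees with the sequence built from indices $j\ge1$ unless $j+L_j>k$ for some $j\le0$.
That event has probability at most $\E(L-k)_+$, which proves the bound on $\alpha(k)$.

Let $N_j=\#\{1\le i\le n:\iota(i)=j\}$.
Since $\prod_{l\ge1}\PP(L\le l)>0$,
\[
\PP(\iota(0)=\iota(k))\ge\sum_{j\ge0}\PP(L>j+k)\prod_{l>j}\PP(L\le l)\ge c\E(L-k)_+ ,
\]
and the sum of these probabilities over $k$ diverges.
For each $k_0$, we have $\sum_jN_j^2\ge\sum_{k=0}^{k_0}\sum_{i=1}^{n-k}\Ind{\iota(i)=\iota(i+k)}$.
The ergodic theorem therefore gives $n^{-1}\sum_jN_j^2\to\infty$ almost surely.

Fix $x>0$.
By symmetry $M(0,h)=0$, so $M(x/\sqrt n,h_n)\le x/\sqrt n$.
Hence $n\hat M(x/\sqrt n,h_n)\le A+x\sqrt n$, where $A=\sum_jN_j\phi_j$ and the $\phi_j$ are iid, centered, bounded by one, and have variance tending to $1/4$.
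Conditionally on $(L_j)$, we have $\E A=0$, $\E A^2\ge c\sum_jN_j^2$, and $\E A^4\le C(\E A^2)^2$.
So $\E A_-=\E|A|/2\ge c(\E A^2)^{1/2}$.
By the Paley--Zygmund inequality, $A\le-c(\sum_jN_j^2)^{1/2}$ with probability at least $c$ for large $n$, where $c$ does not depend on $x$.
Since $\hat M(\cdot,h_n)$ is continuous and nondecreasing, with a root in $\B$ with probability tending to one, $\liminf_n\PP(\sqrt n\hat\beta>x)\ge c$ for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hac}]
For a real sequence $\phi$, let
\[
\mathcal Q_w(\phi)=\frac1n\sum_{i,j}w\Bigl(\frac{i-j}{\ell_n}\Bigr)\phi_i\phi_j=\int\Bigl|n^{-1/2}\sum_j\phi_j\exp(\mathrm ijy/\ell_n)\Bigr|^2\check w(y)\,dy .
\]
Then $|\phi|_w=\mathcal Q_w(\phi)^{1/2}$ is a seminorm.
Fix $z\in\R^{d_Z}$ and put $\sigma^2=z\tr\Sigma z$.
It suffices to prove $|z\tr g(\bar\beta,\hat h)|_w\pconv\sigma$.

\emph{Step 1: removing estimation and smoothing.}
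Fix $x>2$, keep $t_0=n^{-1/2}$, and let
\[
\mathcal R'(t)=\sup_{\norm{\theta-(\beta_0,t)}\le xt_0}\bigl|z\tr\{f(\theta)-F(\theta)-f(\theta_0)\}\bigr|_w .
\]
Split the term in braces into
\[
\{f(\beta_0,t)-F(\beta_0,t)-f(\theta_0)\}+\{f(\theta)-f(\beta_0,t)\}+\{F(\beta_0,t)-F(\theta)\}.
\]
The first part is centered and $|w|\le1$, so its expected squared seminorm is at most $C\Gamma(|t|)$ by \eqref{eq:varA}.
With $U_i=U_i((\beta_0,t),xt_0)$, the squared seminorm of the second part is at most $Cn^{-1}\sum_{i,j}|w((i-j)/\ell_n)|U_iU_j$, uniformly in $\theta$.
Since $\sum_j|w(j/\ell_n)|\le C\ell_n$, this has mean at most $C_x[\Gamma(t_0)+\ell_n/n]$.
The third part is a constant of order $t_0$, with squared seminorm at most $C_x\ell_n/n$.
Thus
\[
\E\mathcal R'(t)^2\le C_x[\Gamma(|t|)+\Gamma(t_0)+\ell_n/n].
\]
On the event $\norm{\bar\beta-\beta_0}\le(x-2)t_0$, Minkowski's inequality and the averaging used for \eqref{eq:avg} give
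\[
\bigl|z\tr\{g(\bar\beta,\hat h)-M(\bar\beta,\hat h)-f(\theta_0)\}\bigr|_w\le C\bar{\mathcal R}'_{\hat l}=o_p(1),
\]
where the last step uses case (i) of Assumption~\ref{a:h}.
The event has probability close to one for large $x$.
The constant $z\tr M(\bar\beta,\hat h)=O_p(n^{-1/2})$ has seminorm $O_p(\sqrt{\ell_n/n})$.
It remains to show $\mathcal Q_w(\phi)\pconv\sigma^2$ for $\phi_i=z\tr f_i(\theta_0)$.

\emph{Step 2: Bartlett weights.}
Consider the weights $(1-|i-j|/b)_+$ with $b\to\infty$ and $b=o(n)$.
For integer $b$, the quadratic form equals $n^{-1}\sum_{j=0}^{n-b}A_j$, where $A_j=b^{-1}(\phi_{j+1}+\dots+\phi_{j+b})^2$, plus nonnegative end terms with total mean $O(b/n)$.
By (F2), $A_0\dconv\sigma^2\chi_1^2$ and $\E A_0\to\sigma^2$, so $A_0$ is uniformly integrable as $b$ varies.
For fixed $x$, (F1) bounds the variance of $n^{-1}\sum_j(A_j\wedge x)$ by $Cx^2[b+\sum_{k\le n}\alpha(k)]/n\to0$.
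Hence the form tends to $\sigma^2$ in $L^1$.
For noninteger $b$, it is a convex combination of the forms at the two adjacent integers.

\emph{Step 3: general weights.}
If $w_0$ is even, smooth, and compactly supported, then
\[
w_0(x)=\int_0^\infty(1-|x|/y)_+\,yw_0''(y)\,dy .
\]
The Bartlett forms have means at most $\sum_k|\Cov(\phi_0,\phi_k)|$.
So Step 2 and dominated convergence give $\mathcal Q_{w_0}(\phi)\to w_0(0)\sigma^2$ in $L^1$.
The inverse Fourier transforms $\check w_0$ of such functions are dense among even functions in $L^1(\R)$.
The integral formula for $\mathcal Q$ gives
\[
\E|\mathcal Q_w(\phi)-\mathcal Q_{w_0}(\phi)|+|1-w_0(0)|\le C\int|\check w-\check w_0| ,
\]
which completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:mis}}

Assumptions~\ref{b:mix}--\ref{b:smooth} are in force throughout, and we write $h=h_n$.
Assumption~\ref{b:mix} implies $a>3$ and $m>8$.
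If $\norm{\beta-\beta'}\le\epsilon$, then
\begin{equation}\label{eq:envB}
\norm{g_i(\beta',h)-g_i(\beta,h)}\le C\frac{\epsilon}{h+\epsilon}\,T_i^2S_i(\beta,0,h+\epsilon).
\end{equation}
Indeed, the difference vanishes when the indicator does, and otherwise it is at most $C\norm{Z_i}\min\{1,\epsilon T_i/h\}$.
In particular, $M_n(\cdot,h)$ is Lipschitz, uniformly in $n$ and $h$.
Similarly,
\begin{equation}\label{eq:envB0}
\norm{g_i(\beta',h)-f_i(\beta,0)}\le CT_iS_i(\beta,0,h+\epsilon).
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $\tilde Q_n$ be continuous on $\B$.
Suppose $\tilde Q_n-Q_n(\cdot,0)\to0$ uniformly on $\B$, and in $C^2$ on a fixed ball around $\beta_0$.
Then for large $n$, $\tilde Q_n$ has a minimizer $\tilde\beta_n$ with
\[
\tilde Q_n(\beta)-\tilde Q_n(\tilde\beta_n)\ge c\norm{\beta-\tilde\beta_n}^2\ \text{ on }\B,\qquad
\norm{\tilde\beta_n-\beta_n}\asymp\norm{\nabla\tilde Q_n(\beta_n)} .
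\]
Moreover, $\nabla^2\tilde Q_n(b_n)-H_n\to0$ whenever $b_n\to\beta_0$.
\end{lemma}

\begin{proof}
The Hessians of $Q_n(\cdot,0)$ are bounded and equicontinuous near $\beta_0$ by Assumption~\ref{b:smooth}.
This gives the last claim.
The eigenvalues of $H_n$ are bounded below by Assumption~\ref{b:id}.
So on a small fixed ball around $\beta_0$, the eigenvalues of $\nabla^2\tilde Q_n$ lie in $[c,C]$ for large $n$.
Outside this ball, $\tilde Q_n\ge\tilde Q_n(\beta_n)+c$, by Assumption~\ref{b:id} and uniform convergence.
Thus $\tilde\beta_n$ is inside the ball and $\nabla\tilde Q_n(\tilde\beta_n)=0$.
The other claims follow from the eigenvalue bounds and the boundedness of $\B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
By \eqref{eq:envB0}, $M_n(\cdot,h)-F_n(\cdot,0)=O(h)$ uniformly on $\B$.
Near $\beta_0$, expand $F_n(\beta,hv)$ in its second argument and integrate against $K$.
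The difference is then $O(h^{r\wedge(s+1)})$, its first derivatives are $O(h^{r\wedge s})$, and its second derivatives are $o(1)$.
So Lemma~\ref{lem:perturb} applies to $Q_n(\cdot,h)$.
Since $G_n\tr W_n\mu_n=0$, the gradient of $Q_n(\cdot,h)$ at $\beta_n$ is $O(h^{r\wedge(s+1)}+\rho_nh^{r\wedge s})$.
\end{proof}

\begin{lemma}\label{lem:var}
If $\phi_i=\phi(V_i)$ satisfies $|\phi_i|\le T_i^2S_i(\beta,0,\eta)$ with $0<\eta\le C$, then $\E|\phi_0|+\E\phi_0^2\le C\eta$ and $\sum_{k\ge1}|\Cov(\phi_0,\phi_k)|\le C\eta^{1+c}$.
\end{lemma}

\begin{proof}
The first claim is immediate from Assumption~\ref{b:slab}.
Put $x=1-4/m\in(1/2,1)$.
Assumption~\ref{b:slab} and (F1) with $p=p'=m/2$ give
\[
|\Cov(\phi_0,\phi_k)|\le C\min\{\eta^2,k^{-ax}\eta^{1-x}\}.
\]
The two bounds agree at $k_0=\eta^{-(1+x)/(ax)}$.
Since $ax>1$, the sum over $k$ is at most $Ck_0\eta^2$.
The claim follows because $(1+x)/x<3<a$.
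\end{proof}

Let $p_n=\lceil n^{1/(a+1)}\log n\rceil$ and $\bar T=n^{1/m}\log n$.
By Assumption~\ref{b:mix}, there is $\gamma\in(0,1/4)$ such that
\begin{equation}\label{eq:blocks}
p_n\bar T^2=O(n^{1/4-\gamma}),\qquad np_n^{-a-1}\to0,\qquad n\PP_n(T_i>\bar T)\to0 .
\end{equation}
Define $\omega(\epsilon)=\epsilon/\sqrt{h+\epsilon}$.
Then $\omega(\epsilon)\le\sqrt\epsilon$, and $\sqrt x\,\omega(\epsilon)\le\omega(x\epsilon)\le x\,\omega(\epsilon)$ for $x\ge1$.

\begin{lemma}\label{lem:modulus}
There are events $\mathcal E_n$ with probability tending to one that have the following property.
If $n^{-1/2-\gamma}\le\epsilon\le\delta\le C$ and $\mathcal U\subset\B$ is a nonrandom set of diameter at most $2\delta$, then
\[
\E\Bigl[\mathbf 1_{\mathcal E_n}\sup_{\beta,\beta'\in\mathcal U,\ \norm{\beta-\beta'}\le\epsilon}\norm{\nu_ng(\beta,h)-\nu_ng(\beta',h)}\Bigr]\le C\omega(\epsilon)\log(3\delta/\epsilon).
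\]
\end{lemma}

\begin{proof}
Cut the sample into consecutive blocks of length $p_n$, the last possibly shorter.
Apply (F3) to the odd blocks and to the even blocks.
Let $\mathcal E_n$ be the event that every block equals its copy and $\max_iT_i\le\bar T$.
Its probability tends to one by \eqref{eq:blocks}.

On $\mathcal E_n$, we may use the copies and multiply $g_i$ by $\Ind{T_i\le\bar T}$.
By \eqref{eq:envB}, this changes the centering of each increment by at most $C\sqrt n\,\bar T^{2-m}\epsilon\le C\omega(\epsilon)$.

Let $\epsilon_j=2^{-j}\epsilon$, and let $j_*=O(\log n)$ be the first $j$ with $\epsilon_j\le n^{-2}$.
Take $\epsilon_j$-nets of $\mathcal U$ of size at most $(C2^j\delta/\epsilon)^{d_\beta}$, and approximate $\beta$ and $\beta'$ by their nearest points in each net.
The increment becomes one link at level $0$, two links at each level $1,\dots,j_*$, and two remainders.
A link at level $j$ joins net points at most $3\epsilon_j$ apart.
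By \eqref{eq:bracket}, each remainder is at most $|\nu_nU|+Cn^{-3/2}$, where $U$ is the truncated right side of \eqref{eq:envB} at a net point with radius $\epsilon_{j_*}$.
Count these $U$ among the functions at level $j_*$, and note that $n^{-3/2}\le C\omega(\epsilon)$.

By \eqref{eq:envB} and Lemma~\ref{lem:var}, each coordinate of a function at level $j$ is bounded by $C\bar T^2\epsilon/(h+\epsilon)$, and its absolute autocovariances sum to at most $C\omega(\epsilon_j)^2$.
Apply (F4) to the odd and to the even block sums.
The expected maximum at level $j$ is at most
\[
C\Bigl[2^{-j/2}\omega(\epsilon)+\frac{p_n\bar T^2}{\sqrt{n(h+\epsilon)}}\,\omega(\epsilon)\Bigr]\bigl[j+\log(3\delta/\epsilon)\bigr].
\]
The fraction is $O(n^{-\gamma/2})$ by \eqref{eq:blocks}.
Summing over $j\le j_*$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\delta_n$, $\eta=h+\delta$, $\beta^*=\beta_n^*$, $\mu^*=M_n(\beta^*,h)$, and $\xi_n=\nu_nf(\beta_n,0)$.
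The proof of Lemma~\ref{lem:bias} gives $\mu^*-\mu_n=O(h)$ and $\norm{\mu^*}\le C(\rho_n+h^{r\wedge(s+1)})$.
Equation \eqref{eq:delta} says that $\lambda_n\rho_n/\sqrt\eta=1-\lambda_n$.
Therefore
\begin{equation}\label{eq:scale}
\frac{\omega(\delta)}{\sqrt n\,\delta^2}\,\mu^*=\frac{\lambda_n}{\sqrt\eta}\,\mu^*=(1-\lambda_n)e_n+o(1).
\end{equation}
By (F1), $\Sigma_n$ is bounded.
By \eqref{eq:envB0} and Lemma~\ref{lem:var}, $\xi^*:=\nu_ng(\beta^*,h)=\xi_n+o_p(1)$.

\emph{Step 1: expansion.}
For $\beta^*+\delta u\in\B$, let
\[
A(u)=M_n(\beta^*+\delta u,h)-\mu^*,\qquad\Delta(u)=\nu_ng(\beta^*+\delta u,h)-\xi^* .
\]
Then $\norm{A(u)}\le C\delta\norm u$.
For $j\ge0$, Lemma~\ref{lem:modulus} gives
\begin{equation}\label{eq:shell}
\E\Bigl[\mathbf 1_{\mathcal E_n}\sup_{\norm u\le2^j}\norm{\Delta(u)}\Bigr]\le C\omega(2^j\delta)\le C\min\{2^j\omega(\delta),2^{j/2}\sqrt\delta\}.
\end{equation}
Summing over $j$, with weights $2^{-3j/2}$ and $2^{-j}$ respectively, we get
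\begin{equation}\label{eq:peel}
\sup_u\frac{\norm{\Delta(u)}}{(1+\norm u)^{3/2}}=O_p(\omega(\delta)),\qquad
\sup_u\frac{\norm{\Delta(u)}}{1+\norm u}=O_p(\sqrt\delta)=o_p(\sqrt n\,\delta).
\end{equation}
Let $\hat L(u)=\delta^{-2}[\hat Q(\beta^*+\delta u,h)-\hat Q(\beta^*,h)]$, and define $L_n(u)$ in the same way from $Q_n$.
With $\hat A=A+n^{-1/2}\Delta$, we have exactly
\[
\delta^2(\hat L-L_n)=(\mu^*)\tr(\hat W-W_n)A+n^{-1/2}(\mu^*)\tr\hat W\Delta+n^{-1/2}(\xi^*)\tr\hat W\hat A+\tfrac12(\hat A\tr\hat W\hat A-A\tr W_nA).
\]
The first term is $o_p(\delta^2)\norm u$ by Assumption~\ref{b:W}.
For the second, use \eqref{eq:scale} and the first part of \eqref{eq:peel}.
For the last two, use $\hat A=A+o_p(\delta)(1+\norm u)$, from the second part of \eqref{eq:peel}.
With $\X_n(u)=e_n\tr W_n\Delta(u)/\omega(\delta)$, we obtain, uniformly in $u$,
\begin{equation}\label{eq:expand}
\hat L(u)=L_n(u)+\lambda_n\xi_n\tr W_nA(u)/\delta+(1-\lambda_n)\X_n(u)+o_p(1)(1+\norm u)^2 .
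\end{equation}

\emph{Step 2: rate.}
Lemma~\ref{lem:perturb} gives $L_n(u)\ge c\norm u^2$.
At $\hat u=(\hat\beta-\beta^*)/\delta$, we have $\hat L(\hat u)\le\inf\hat L+o_p(1)\le o_p(1)$, because $n\delta^2\ge1$.
Hence
\[
c\norm{\hat u}^2\le O_p(1)(1+\norm{\hat u})^{3/2}+o_p(1)(1+\norm{\hat u})^2,
\]
and $\hat u=O_p(1)$.
This proves the first claim.

\emph{Step 3: covariance.}
Write $\X_n(u)=\nu_n\phi(u)$, where $\phi_i(u)=e_n\tr W_n[g_i(\beta^*+\delta u,h)-g_i(\beta^*,h)]/\omega(\delta)$.
For fixed $u$, \eqref{eq:envB} gives
\begin{equation}\label{eq:phi}
|\phi_i(u)|\le C\eta^{-1/2}T_i^2S_i(\beta^*,0,C\eta).
\end{equation}
Since $I_h(\eta y)=I_{\kappa_n}(y)$ and $\omega(\delta)=(1-\kappa_n)\sqrt\eta$, a Taylor expansion of $\Lambda_i$ gives
\[
\phi_i(u)=\eta^{-1/2}e_n\tr W_nZ_i\,J_{\kappa_n}\bigl(\Lambda_i(\beta^*)/\eta,\ D_i(\beta^*)\tr u+O(\delta T_i)\bigr).
\]
Fix $u$ and $u'$.
Let $\Psi_n^+(y,z,x)$ and $\Psi_n^-(y,z,x)$ be the supremum and infimum, over $|\epsilon|,|\epsilon'|\le\sqrt\delta$, of
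\[
(e_n\tr W_nz)^2\bigl[J_{\kappa_n}(y,x\tr u+\epsilon)-J_{\kappa_n}(y,x\tr u'+\epsilon')\bigr]^2 .
\]
Let $\Psi$ be the same expression with $(e,W,\kappa)$ and $\epsilon=\epsilon'=0$.
Uniformly in $\kappa$, we have $|J_\kappa(y,t)|\le C(1+|t|)\Ind{|y|\le1+|t|}$, so the $\Psi_n^\pm$ are uniformly bounded on compact sets.
Also $J_{\kappa_n}(y_n,t_n)\to J_\kappa(y,t)$ whenever $(y_n,t_n)\to(y,t)$, with two possible exceptions: $\kappa=0$ and $y\in\{0,-t\}$, or $\kappa=1$ and $K$ discontinuous at $y$.
These are null sets for $dy\,\Pi(dz,dx)$.

Evaluate all functions at $(\Lambda_i(\beta^*)/\eta,Z_i,D_i(\beta^*))$.
Assumption~\ref{b:Pi} and the extended continuous mapping theorem give $\eta^{-1}\E[\varphi\Psi_n^\pm]\to\iint\varphi\Psi\,dy\,d\Pi$ for every continuous $\varphi$ with compact support.
Now fix $\bar t>1$.
By Assumption~\ref{b:slab}, the event $\{T_i>\bar t\}$ contributes at most $C\bar t^{\,4-m}$ to $\eta^{-1}\E\Psi_n^\pm$ and to $\E[\phi_i(u)-\phi_i(u')]^2$.
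On its complement, for large $n$, $\eta[\phi_i(u)-\phi_i(u')]^2$ lies between $\Psi_n^-$ and $\Psi_n^+$, and these vanish unless their argument lies in a compact set depending on $\bar t$.
Take $0\le\varphi\le1$ equal to one on that set.
Letting $n\to\infty$, and then $\bar t\to\infty$ with $\varphi\uparrow1$, gives
\[
\E[\phi_i(u)-\phi_i(u')]^2\to\iint\Psi\,dy\,d\Pi .
\]
The limit equals \eqref{eq:cov}, by a translation in $y$ if $\kappa<1$ and by linearity if $\kappa=1$.

\emph{Step 4: weak convergence.}
Let $\psi_i$ be a fixed linear combination of the coordinates of $f_i(\beta_n,0)$.
Let $\phi_i$ be a fixed linear combination of finitely many $\phi_i(u)$, so that it satisfies \eqref{eq:phi}.
Then, for $k\ge1$,
\begin{equation}\label{eq:covs}
|\Cov(\psi_0,\psi_k)|\le Ck^{-a/2},\qquad
|\E\phi_0|+\sum_{j\ne0}|\Cov(\phi_0,\phi_j)|+\sum_{j\in\mathbb Z}|\Cov(\psi_0,\phi_j)|\to0 .
\end{equation}
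The first bound is (F1) with $p=p'=4$.
The terms involving only $\phi$ are covered by Lemma~\ref{lem:var}.
For the cross terms, use (F1) with $p=m$ and $p'=15/8$, noting that $\norm{\phi_0}_{15/8}\le C\eta^{1/30}$ and $a(1-1/m-8/15)>1$.
With Step 3, this shows that $\Var(\nu_n(\psi+\phi))$ tends to the variance $\sigma^2$ of the corresponding combination of independent $\xi$ and $\X$.

Next truncate at $\bar T$.
By (F1) and Lemma~\ref{lem:var}, the variance of $\nu_n[(\psi+\phi)\Ind{T>\bar T}]$ is at most
\[
C\bigl(\norm{T_0\Ind{T_0>\bar T}}_4^2+\bar T^{4-m}+\eta^c\bigr)\to0 .
\]
The truncated variables still satisfy \eqref{eq:covs}.
Cut the sample into long blocks of length $p_n\lceil\log n\rceil$ separated by short blocks of length $p_n$.
The short blocks and the final incomplete block contain a vanishing fraction of the sample, so their contribution tends to zero in $L^2$.
By (F3) and \eqref{eq:blocks}, the long blocks may be replaced by independent copies.
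Their centered sums, divided by $\sqrt n$, have total variance tending to $\sigma^2$ by \eqref{eq:covs}.
Each is bounded by $Cp_n\bar T^2\log n/\sqrt{n\eta}$, which tends to zero because $\eta\ge n^{-1/2}$.
The Lindeberg theorem now gives finite-dimensional convergence of $(\xi_n,\X_n)$ to $(\xi,\X)$.

For fixed $0<\epsilon<1<x$ and large $n$, Lemma~\ref{lem:modulus} gives
\[
\E\Bigl[\mathbf 1_{\mathcal E_n}\sup_{\norm u,\norm{u'}\le x,\ \norm{u-u'}\le\epsilon}|\X_n(u)-\X_n(u')|\Bigr]\le C\sqrt\epsilon\log(3x/\epsilon).
\]
So the convergence holds uniformly on compact sets, and $\X$ has a continuous version.
On compact sets we also have $A(u)/\delta\to Gu$ and, by Lemma~\ref{lem:perturb}, $L_n(u)\to\frac12u\tr Hu$.
By \eqref{eq:expand}, $\hat L$ converges in law to
\[
L(u)=\tfrac12u\tr Hu+\lambda\xi\tr WGu+(1-\lambda)\X(u).
\]

\emph{Step 5: the minimizer.}
Passing to the limit in \eqref{eq:shell} gives $\E\sup_{\norm u\le2^j}|\X(u)|\le C2^j$.
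Hence $\X(u)=o(\norm u^2)$ almost surely as $\norm u\to\infty$, and minimizers exist.
Uniqueness of $\zeta$ is clear if $\lambda=1$.
Otherwise, note that $\int J_\kappa(y,t)\,dy=-t$.
So $\mathcal U_0=\{u:\Var\X(u)=0\}$ is the linear subspace of those $u$ for which $(e\tr Wz)(x\tr u)=0$ $\Pi$-almost everywhere.
The paths of $\X$ are constant on translates of $\mathcal U_0$.
Minimize the strictly convex quadratic over each translate, and apply (F6) on $\mathcal U_0^\perp$.
This proves uniqueness.

Let $u_0=-\lambda H^{-1}G\tr W\xi$.
Then
\[
L(u_0+u)-L(u_0)=\tfrac12u\tr Hu+(1-\lambda)[\X(u_0+u)-\X(u_0)].
\]
By \eqref{eq:cov}, $\X$ has stationary increments.
So given $\xi$, the minimizer of $L$ is unique and distributed as $u_0+\zeta$.
Now (F5) gives the stated limit.
The law of $\zeta$ is symmetric because $\X(-\,\cdot)$ has the same law as $\X$.
If $\lambda<1$, Assumption~\ref{b:Pi} provides $u$ with $\Var\X(u)>0$.
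Then $\frac12u\tr Hu+(1-\lambda)\X(u)<0$ with positive probability, so $\PP(\zeta\ne0)>0$.
By symmetry, $\zeta$ is not constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
By \eqref{eq:delta}, $\lambda_n\to1$ if and only if $\rho_n^2=o(h+n^{-1/2})$.
Since $\delta_n=O(n^{-1/3})$ and $s>1$, the bandwidth condition gives $nh^{2s}(h+\delta_n)=O(1)$.
Thus $\rho_nh^s\le C\rho_n/\sqrt{n(h+\delta_n)}=C(1-\lambda_n)\delta_n$.
Also $h^{r\wedge(s+1)}=o(n^{-1/2})$, so Lemma~\ref{lem:bias} gives
\[
\delta_n^{-1}(\beta_n^*-\beta_n)=O(1-\lambda_n)+o(1).
\]
Pass to a subsequence along which \eqref{eq:limits} holds and this vector has a limit $b$.
Then $\delta_n^{-1}(\hat\beta-\beta_n)\dconv-\lambda H^{-1}G\tr W\xi+\zeta+b$.
If $\lambda>0$, then $\rho_n\to0$ by \eqref{eq:delta}, so $H=G\tr WG$.
The first term therefore has law $\N(0,\lambda^2\mathcal V)$ for every $\lambda\in[0,1]$.

If $\lambda=1$, then $\zeta+b=0$, which proves sufficiency.
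Conversely, suppose $\sqrt n(\hat\beta-\beta_n)\dconv\N(0,\mathcal V)$.
Then the whole limit has law $\N(0,\lambda^2\mathcal V)$.
Dividing characteristic functions shows that $\zeta+b=0$ almost surely.
This forces $\lambda=1$ along every such subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:t}]
Apply Theorem~\ref{thm:main} with the length of a stretch in place of $n$, along a subsequence satisfying \eqref{eq:limits}.
Here $\kappa=1$, and $\beta_n^*-\beta_n=o(\delta_n)$ by Lemma~\ref{lem:bias}.
So each estimate, centered at $\beta_n$ and divided by $\delta_n$, has a centered normal limit with variance
\[
H^{-1}\bigl[\lambda^2G\tr W\Sigma WG+(1-\lambda)^2\Omega\bigr]H^{-1}.
\]
This matrix is nonsingular; for $\lambda=1$, note that $G\tr WG=H$, so $G$ has full rank.
By (F3), the $N$ limits are independent.
The $t$ statistic does not depend on the scale $\delta_n$, so the continuous mapping theorem gives the limit $t_{N-1}$ along every such subsequence.
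\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
(i) We have $\delta_n\le n^{-1/2}+\rho_n(nh)^{-1/2}=O(\delta_n^{\rm opt})$.
The bias in Lemma~\ref{lem:bias} is $O(h^{s+1/2}+\rho_nh^s)=O(\delta_n^{\rm opt})$.
Apply Theorem~\ref{thm:main}.

(ii) We use Le Cam's two-point method.
Let $\psi$ be smooth with support in $(-1,1)$, let $U_i=U(R_i)$ be uniformly bounded, and let $0<b\le c_0$ and $\varepsilon>0$.
Define $\tilde\PP_n$ by keeping the law of $R_i$ and adding
\[
\varepsilon(nb)^{-1/2}U_i\,\psi'(y/b)
\]
to the density at $y$ of $\Lambda_i(\beta_n)$ given $R_i$.
We will take $b=n^{-1/(2s+1)}$ or $b=c_0$.
The added term integrates to zero and tends to zero uniformly, so the result is a density for large $n$.
Assumptions~\ref{b:mix} and~\ref{b:slab} continue to hold.
The chi-squared divergence for one observation is at most $C\varepsilon^2/n$.
For small $\varepsilon$, the two laws of the sample are therefore within total variation distance $\frac12(\exp(C\varepsilon^2)-1)^{1/2}\le\frac12$.

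Integrating the added term gives
\[
(\tilde F_n-F_n)(\beta,t)=\varepsilon\sqrt{b/n}\;\E\Bigl[Z_iU_i\,\psi\Bigl(\frac{q(R_i,\beta)-q(R_i,\beta_n)+t}{b}\Bigr)\Bigr].
\]
Its derivatives of order $j\le\lceil s\rceil+1$ are at most $C\varepsilon n^{-1/2}b^{1/2-j}$.
For either choice of $b$, its $C^2$ norm tends to zero because $s>1$, and its $C^{s+1}$ norm is at most $C\varepsilon$ by interpolation.
So Assumption~\ref{b:smooth} holds for $\tilde\PP_n$.
Lemma~\ref{lem:perturb}, applied to the new criterion $\tilde Q_n$, gives Assumption~\ref{b:id} and $\norm{\tilde\beta_n-\beta_n}\ge c\norm{\nabla\tilde Q_n(\beta_n)}$.
Also $\tilde\rho_n\le C\norm{\tilde F_n(\beta_n,0)}=O(\rho_n+n^{-1/2})$.
We now choose the perturbation according to which term of $\delta_n^{\rm opt}$ is larger.

Suppose $\rho_nn^{-s/(2s+1)}\ge n^{-1/2}$.
Take $b=n^{-1/(2s+1)}$, $\psi(0)=0$, and $\psi'(0)=1$.
By the eigenvalue condition, there is a coordinate $j$ such that $U_i=D_{ij}(\beta_n)\,e_n\tr W_nZ_i$ has $\E U_i^2\ge c$.
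At $\beta_n$, the moments are unchanged and their Jacobian changes by $-\varepsilon b^s\E[Z_iU_iD_i(\beta_n)\tr]$.
Since $G_n\tr W_n\mu_n=0$, the $j$th entry of $\nabla\tilde Q_n(\beta_n)$ is $-\varepsilon\rho_nb^s\E U_i^2$.

Suppose instead $\rho_nn^{-s/(2s+1)}<n^{-1/2}$.
Then $\rho_n<n^{-1/(4s+2)}$, so $G_n\tr W_nG_n=H_n+o(1)$.
Take $b=c_0$, $\psi(0)=1$, $\psi'(0)=0$, and let $U_i$ be the first entry of $G_n\tr W_nZ_i$.
As $D_i$ is bounded, the eigenvalues of $\E Z_iZ_i\tr$ are bounded below, so $\E U_i^2\ge c$.
At $\beta_n$, the Jacobian is unchanged and the moments change by $\varepsilon\sqrt{c_0/n}\,\E[Z_iU_i]$.
The first entry of $\nabla\tilde Q_n(\beta_n)$ is $\varepsilon\sqrt{c_0/n}\,\E U_i^2$.

In both cases, $\norm{\tilde\beta_n-\beta_n}\ge2c\,\delta_n^{\rm opt}$, with $c$ depending on $\varepsilon$.
No estimate is closer than $c\,\delta_n^{\rm opt}$ to both points.
The two error probabilities therefore sum to at least one minus the total variation distance, which is at least $1/2$.
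\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berbee, H.~C.~P. (1979): \emph{Random Walks with Stationary Increments and Renewal Theory}, Mathematical Centre Tracts 112, Amsterdam.

Chen, K., A.~F. Galvao, S.~Rho, T.~J. Vogelsang, and J.~Yoon (2026): ``Fixed-smoothing uniform inference for quantile regression,'' arXiv:2609.05883.

Chernozhukov, V. and C.~Hansen (2005): ``An IV model of quantile treatment effects,'' \emph{Econometrica}, 73, 245--261.

de Castro, L., A.~F. Galvao, D.~M. Kaplan, and X.~Liu (2019): ``Smoothed GMM for quantile models,'' \emph{Journal of Econometrics}, 213, 121--144. Numbering follows arXiv:1707.03436.

Doukhan, P., P.~Massart, and E.~Rio (1994): ``The functional central limit theorem for strongly mixing processes,'' \emph{Annales de l'IHP Probabilit\'es et Statistiques}, 30, 63--82.

Galvao, A.~F., U.~Hounyo, and J.~Lin (2026): ``GMM for panel data quantile regression,'' arXiv:2610.12824.

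Galvao, A.~F. and J.~Yoon (2024): ``HAC covariance matrix estimation in quantile regression,'' \emph{Journal of the American Statistical Association}, 119, 2305--2316.

Hall, A.~R. and A.~Inoue (2003): ``The large sample behaviour of the generalized method of moments estimator in misspecified models,'' \emph{Journal of Econometrics}, 114, 361--394.

Hong, H. and J.~Li (2023): ``Rate-adaptive bootstrap for possibly misspecified GMM,'' \emph{Econometric Theory}, online publication.

Horowitz, J.~L. (1992): ``A smoothed maximum score estimator for the binary response model,'' \emph{Econometrica}, 60, 505--531.

Horowitz, J.~L. (1993): ``Optimal rates of convergence of parameter estimators in the binary response model with weak distributional assumptions,'' \emph{Econometric Theory}, 9, 1--18.

Huber, P.~J. (1967): ``The behavior of maximum likelihood estimates under nonstandard conditions,'' \emph{Proceedings of the Fifth Berkeley Symposium}, 1, 221--233.

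Ibragimov, R. and U.~K. M\"uller (2010): ``$t$-statistic based correlation and heterogeneity robust inference,'' \emph{Journal of Business \& Economic Statistics}, 28, 453--468.

Jun, S.~J., J.~Pinkse, and Y.~Wan (2015): ``Classical Laplace estimation for $\sqrt[3]{n}$-consistent estimators: Improved convergence rates and rate-adaptive inference,'' \emph{Journal of Econometrics}, 187, 201--216.

Kang, B., S.~Lee, and J.~Song (2025): ``Convergence rates of GMM estimators with nonsmooth moments under misspecification,'' arXiv:2501.09540.

Kaplan, D.~M. and Y.~Sun (2017): ``Smoothed estimating equations for instrumental variables quantile regression,'' \emph{Econometric Theory}, 33, 105--157.

Kim, J. and D.~Pollard (1990): ``Cube root asymptotics,'' \emph{Annals of Statistics}, 18, 191--219.

Liu, X., L.~de Castro, and A.~F. Galvao (2026): ``A smoothed GMM for dynamic quantile preferences estimation,'' arXiv:2601.20853.

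Pakes, A. and D.~Pollard (1989): ``Simulation and the asymptotics of optimization estimators,'' \emph{Econometrica}, 57, 1027--1057.

Rio, E. (1993): ``Covariance inequalities for strongly mixing processes,'' \emph{Annales de l'IHP Probabilit\'es et Statistiques}, 29, 587--597.

Robinson, P.~M. (1983): ``Nonparametric estimators for time series,'' \emph{Journal of Time Series Analysis}, 4, 185--207.

Seo, M.~H. and T.~Otsu (2018): ``Local M-estimation with discontinuous criterion for dependent and limited observations,'' \emph{Annals of Statistics}, 46, 344--369.

van der Vaart, A.~W. and J.~A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}, Springer.

Weiss, A.~A. (1991): ``Estimating nonlinear dynamic models using least absolute error estimation,'' \emph{Econometric Theory}, 7, 46--68.

\endgroup
\end{document}
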